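\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\sk}[1]{s^{(k)}_{#1}}
\def\la{\lambda}
\def\La{\Lambda}
\def\D{\Delta}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{Complete recurrences for generalized Kostka polynomials,\\
$k$-Schur functions and rational curves in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
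The recurrences of Schilling and Warnaar do not generate all linear relations
among the generalized Kostka polynomials. We prove that they do once a
rectangle may occur with multiplicity $-1$. From this we derive a fermionic
formula, on a triangular region, for a family of coefficients in the graded
$k$-Schur expansion of an arbitrary product of rectangles. At $q=1$ it
expresses Gromov--Witten invariants of the complete flag variety, in every rank
and degree, as sums of products of binomial coefficients. Among them is the
number of rational curves through any number of general flags with prescribed
cross-ratios. At $q=1$ we also admit non-rectangular factors, and obtain a
formula of Kirillov--Reshetikhin type for the multiplicities in every product
of Schur polynomials.
\end{abstract}

\section{Introduction}

Many multiplicities in representation theory and geometry can be written as
sums of products of binomial coefficients. The simplest instance comes from the
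relation $h_1^2=h_2+e_2$ between complete and elementary symmetric functions,
which gives
\begin{equation}\label{binomial}
h_1^{2N+1}=\sum_{P+m=N}\binom{P+m}{m}\,h_1h_2^Pe_2^m .
\end{equation}
When the multiplicities carry a grading, the binomial is replaced by
\begin{equation*}
\qbin{P+m}{m}=\prod_{j=1}^m\frac{1-q^{P+j}}{1-q^j},
\end{equation*}
which we take to be zero unless $P,m\geq 0$. Sums of this kind are called
fermionic. Their prototype is the formula of Kirillov and
Reshetikhin~\cite{KR} for the Kostka polynomials.

Schilling and Warnaar~\cite{SW}, and independently Shimozono and
Weyman~\cite{ShW}, introduced generalized Kostka polynomials. These deform the
multiplicities in a product of Schur functions of rectangular shape. Schilling
and Warnaar found three-term recurrences for them and conjectured two fermionic
formulas. One has a summation variable for every rectangle. The other is
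level-restricted, and its variables are confined to a rectangular region. They
observed that their recurrences were too few to prove either formula. The
formulas were later established by a bijection with rigged
configurations~\cite{KSS,SS}.

A different line of work led Lapointe, Lascoux and Morse~\cite{LLM,LM1} to the
$k$-Schur functions. At $q=1$ these are the Schubert classes in the quantum
cohomology of the variety of complete flags in $\mathbb{C}^{k+1}$, up to
explicit factors~\cite{LS1,LS2}. Equation~\eqref{binomial} is the expansion of
$h_1^{2N+1}$ in $2$-Schur functions. Blasiak, Morse, Pun and
Summers~\cite{BMPS1,BMPS2} gave tableau rules for the branching from $k$ to
$k+1$ and for the $k$-Schur expansion of Hall--Littlewood polynomials. At $q=1$,
iterating their branching rule also expands any product of rectangles. We know
of no fermionic formula in this setting beyond the cases that reduce to
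Grassmannians, which are those of refs.~\cite{KSS,SS}.

The aim of this paper is to supply what is missing from the recurrences and to
use it to reach the complete flag variety. We show that a solution of the
recurrences which extends to multiplicity $-1$ satisfies \emph{every} linear
relation among the generalized Kostka polynomials. Fermionic sums extend in
exactly this way. Applied to a triangular region, this gives
\begin{equation}\label{intro}
K^{(k)}(L,\la)=\sum_{P,m}q^{E(P)}\prod_{a+i\leq k}
\qbin{P_i^{(a)}+m_i^{(a)}}{m_i^{(a)}} .
\end{equation}
The left-hand side is the coefficient of the graded $k$-Schur function
$\sk{\la}$ in an arbitrary $q$-deformed product of rectangles of hook length at
most $k$. The sum is subject to explicit linear equations, and $E$ is an
explicit quadratic function. We prove~\eqref{intro} when, for every $i$, the
number of parts of $\la$ equal to $i$ is congruent to $-1$ modulo $k+1-i$. These
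are the coefficients that correspond to the quantum trace, so they count
rational curves. At $q=1$ we also allow the residue $0$, as well as
non-rectangular factors subject to a condition on their shapes. We do not obtain
a formula for every $\la$, nor a rule for the product of two arbitrary
$k$-Schur functions.

Deducing fermionic formulas from the recurrences for rectangles (the
$Q$-system) is an established strategy; see for example
refs.~\cite{HKOTY,DFK1}. We also rely on the operator form of the
$Q$-system~\cite{SZ,DFK2}. The new ingredient is the use of multiplicity $-1$.
At $q=1$ it is an instance of the classical transformation law for
multidimensional residues.

The paper is arranged as follows. Section~\ref{sec_review} fixes notation and
lists the known results that we use. In section~\ref{sec_complete} we prove that
the extended recurrences are complete (thm~\ref{theo_complete}).
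Section~\ref{sec_fermi} introduces the fermionic sums on the triangle
(def~\ref{def_F}) and identifies them with $k$-Schur coefficients
(thm~\ref{theo_main}). In section~\ref{sec_GW} we set $q=1$ and count rational
curves (thm~\ref{theo_GW}). Section~\ref{sec_shapes} treats factors of arbitrary
shape (thm~\ref{theo_shapes} and cor~\ref{cor_LR}). We end in
section~\ref{sec_dis} with a conjecture and some open problems.

\section{Rectangles, Kostka polynomials and $k$-Schur functions}
\label{sec_review}

Throughout, $n\geq 3$ and $k=n-1$. We write $\La$ for the ring of symmetric
functions over $\QQ(q)$, and set $\chi({\rm true})=1$ and $\chi({\rm false})=0$.
The hook length of a partition $\mu$ with $a$ parts is $\mu_1+a-1$.

\subsection{Arrays of rectangles}

Let $\D_r=\{(a,i)\mid a,i\geq 1,\ a+i\leq r\}$. The cell $(a,i)$ stands for the
rectangle $(i^a)$, so that $\D_n$ is the set of rectangles of hook length at most
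$k$. Those with $a+i=n$ are called $k$-rectangles.

An \emph{array} is a family of integers $L=(L_i^{(a)})$ indexed by $\D_n$.
Inequalities between arrays are meant entrywise. The unit arrays are
$e_i^{(a)}$, with $e_0^{(a)}=e_i^{(0)}=0$. The $i$th column of $L$ is the vector
$L_i=(L_i^{(1)},L_i^{(2)},\dots)$, padded with zeros. For two such vectors we
put
\begin{equation*}
\pr{x}{y}=\sum_{a,b\geq 1}\min\{a,b\}\,x^{(a)}y^{(b)},
\end{equation*}
and $e^{(a)}$ denotes the $a$th unit vector. Inside this bracket, an array
supported on a single column is identified with that column. For $L\geq 0$ let
$\la(L)$ be the partition with $\sum_a aL_i^{(a)}$ parts equal to $i$. Finally,
for $(a,i)\in\D_{n-1}$ set
\begin{equation*}
\alpha_i^{(a)}=e_{i-1}^{(a)}-2e_i^{(a)}+e_{i+1}^{(a)},\qquad
\beta_i^{(a)}=e_i^{(a-1)}-2e_i^{(a)}+e_i^{(a+1)} .
\end{equation*}

\subsection{Generalized Kostka polynomials}

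For $a,i\geq 1$, Shimozono and Zabrocki~\cite{SZ} define an operator
$B_i^{(a)}$ on $\La$. In plethystic notation, $B_i^{(a)}f$ is the coefficient of
$(u_1\cdots u_a)^i$ in
\begin{equation*}
\prod_{r<s}(1-u_s/u_r)\prod_{r,j}(1-u_rx_j)^{-1}
f\bigl[X+(q-1)(u_1^{-1}+\dots+u_a^{-1})\bigr].
\end{equation*}
We put $B_i^{(0)}=1$. At $q=1$, $B_i^{(a)}$ is multiplication by $s_{(i^a)}$.
Since it is homogeneous, it is therefore injective. Symmetrizing in the $u_r$
and summing the residues at $u_r=1/x_j$ shows that in $N\geq a$ variables
\begin{equation*}
B_i^{(a)}=\sum_{|I|=a}\;\prod_{r\in I}x_r^i\prod_{r\in I,\,s\notin I}
\frac{x_r}{x_r-x_s}\;\Gamma_I ,
\end{equation*}
where $\Gamma_I$ multiplies $x_r$ by $q$ for all $r\in I$. This formula also
defines $B_0^{(a)}$ in $N$ variables, and $B_0^{(a)}1=1$. By a theorem of
Di~Francesco and Kedem~\cite{DFK2} (see also ref.~\cite{SZ}), operators with the
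same lower index commute, and
\begin{align}
\label{comm}
B_i^{(a)}B_{i+1}^{(b)}&=q^{\min\{a,b\}}B_{i+1}^{(b)}B_i^{(a)},\\
\label{Qsys}
q^aB_{i+1}^{(a)}B_{i-1}^{(a)}&=\bigl(B_i^{(a)}\bigr)^2-B_i^{(a-1)}B_i^{(a+1)} .
\end{align}

For $L\geq 0$ define
\begin{equation*}
H_L=\prod_a\bigl(B_k^{(a)}\bigr)^{L_k^{(a)}}\cdots
\prod_a\bigl(B_2^{(a)}\bigr)^{L_2^{(a)}}
\prod_a\bigl(B_1^{(a)}\bigr)^{L_1^{(a)}}\,1 .
\end{equation*}
Then $H_L=\sum_\la K(L,\la)s_\la$, where $K(L,\la)$ is the generalized Kostka
polynomial of ref.~\cite{SW}; see refs.~\cite{SZ,Sh}. The function $H_L$ is
$s_{\la(L)}$ plus Schur functions that are higher in dominance order.

By~\eqref{comm} and~\eqref{Qsys}, the function $X(L)=H_L$ satisfies
\begin{equation}\label{rec}
X(L)=q^{\pr{e^{(a)}}{L_i}-a}\,X\bigl(L+\alpha_i^{(a)}\bigr)
+X\bigl(L+\beta_i^{(a)}\bigr)
\end{equation}
for $(a,i)\in\D_{n-1}$ and $L\geq 2e_i^{(a)}$. These are the recurrences of
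ref.~\cite{SW}.

\subsection{$k$-Schur functions}

Let $\La^k$ be the span of the modified Hall--Littlewood functions whose index
has no part larger than $k$. We need the following properties of the graded
$k$-Schur functions $\sk{\la}$ of ref.~\cite{LM1}. Their agreement with the
other standard definitions is proved in refs.~\cite{BMPS1,BMPS2}.
\begin{enumerate}
\item[(S1)] The $\sk{\la}$ with $\la_1\leq k$ form a basis of $\La^k$. Each is
$s_\la$ plus a $\ZZ[q]$-linear combination of higher Schur functions. At $q=1$
they form a basis of $\ZZ[h_1,\dots,h_k]$~\cite{LM1}.
\item[(S2)] For $(a,i)\in\D_n$ the operator $B_i^{(a)}$ preserves
$\La^k$~\cite{LM1}.
\item[(S3)] If $a+i=n$, then $B_i^{(a)}\sk{\la}$ is a power of $q$ times
$\sk{\la\cup(i^a)}$~\cite{LM2}.
\item[(S4)] Let $q=1$ and let $\la$ have hook length at most $k$. For
$f\in\ZZ[h_1,\dots,h_k]$, the coefficient of $\sk{\la}$ in the $k$-Schur
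expansion of $f$ equals that of $s_\la$ in its Schur expansion~\cite{LM3}.
\end{enumerate}

By (S2), $H_L\in\La^k$, and we may define
\begin{equation*}
H_L=\sum_{\la_1\leq k}K^{(k)}(L,\la)\,\sk{\la}.
\end{equation*}
When $L$ is supported on the first column, $H_L$ reduces at $q=1$ to a monomial
in the first $k$ elementary symmetric functions. These $H_L$ are therefore
linearly independent, and by counting dimensions they form a basis of $\La^k$.
We call it the \emph{column basis}.

A partition with no part larger than $k$ is \emph{irreducible} if it has at most
$k-i$ parts equal to $i$, for each $i\leq k$. Every partition with no part
larger than $k$ is uniquely the union of an irreducible partition and of
$k$-rectangles. The unique irreducible partition of largest size is
$\nu=(1^{k-1}2^{k-2}\cdots(k-1)^1)$.

\section{Completeness of the recurrences}
\label{sec_complete}

Let $z$ be the array with entries $1$ on $\D_{n-2}$ and $0$ elsewhere.

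\begin{theorem}[Completeness]\label{theo_complete}
Let $X$ be a $\QQ(q)$-valued function on the arrays $L\geq -z$. Suppose
that~\eqref{rec} holds for all $(a,i)\in\D_{n-1}$ and all
$L\geq 2e_i^{(a)}-z$. Then there is a unique linear functional $\phi$ on $\La^k$
such that
\begin{equation*}
X(L)=\phi(H_L)\qquad\text{for all $L\geq 0$.}
\end{equation*}
In particular, the values $X(L)$ for $L\geq 0$ are determined by those for which
all rectangles are single columns.
\end{theorem}

\begin{example}
The negative multiplicities cannot be dispensed with. For $n=4$ there are five
arrays $L\geq 0$ with $|\la(L)|=3$. Only one recurrence with non-negative arrays
relates them, namely the one for $L=3e_1^{(1)}$. Its solutions form a space of
dimension four, whereas $\La^k$ has dimension three in degree three.
\end{example}

For the proof we need~\eqref{Qsys} with the operators on the left in the
opposite order.

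\begin{lemma}\label{lem_rev}
For $a\geq 1$ and $j\geq 2$,
\begin{equation*}
q^aB_{j-1}^{(a)}B_{j+1}^{(a)}
=q^{2a}\bigl(B_j^{(a)}\bigr)^2-q^{2a-1}B_j^{(a-1)}B_j^{(a+1)} .
\end{equation*}
\end{lemma}

\begin{proof}
Multiply~\eqref{Qsys}, with $i=j$, on the right by $B_{j+1}^{(a)}$. On the
right-hand side move this factor to the front using~\eqref{comm}. Both sides now
begin with the injective operator $B_{j+1}^{(a)}$, which may be cancelled.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo_complete}]
Uniqueness is clear from the column basis. To prove existence we absorb the
columns of $L$ one at a time. Absorbing column $j+1$ uses up the negative
entries allowed in column $j-1$.

Let $z_j$ be the part of $z$ in column $j$, with $z_0=0$, and let
$z_{\geq j}=z_j+z_{j+1}+\cdots$. Put $Z_j=\prod_{a\leq n-2-j}B_j^{(a)}$ for
$j\geq 1$, and $Z_0=1$. For $1\leq j\leq k$ we claim the following.

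\medskip\noindent
{\em For every array $S\geq 0$ supported on the columns $>j$ there is a linear
functional $\phi_S$ on $\La^k$ such that}
\begin{equation}\label{claim}
X(L+S-z_{\geq j-1})=q^{\pr{z_{j-1}}{L_j}}\,\phi_S(H_L)
\end{equation}
{\em for all $L\geq 0$ supported on the columns $\leq j$.}
\medskip

For $j=1$ this holds because the $H_L$ in question form the column basis. For
$j=k$ it is the theorem, since $z_{\geq k-1}=0$.

Assume the claim for some $j<k$, and define
\begin{equation*}
\psi_S=q^{-\pr{z_j}{S_{j+1}}}\,\phi_S\circ Z_{j-1}.
\end{equation*}
This makes sense by (S2). If $L\geq 0$ is supported on the columns $\leq j$,
then~\eqref{comm} gives
$Z_{j-1}H_L=q^{\pr{z_{j-1}}{L_j}}H_{L+z_{j-1}}$. Replacing $L$ by $L+z_{j-1}$
in~\eqref{claim}, we obtain
\begin{equation}\label{psi}
X(L+S-z_{\geq j})=q^{\pr{z_j}{S_{j+1}}}\,\psi_S(H_L).
\end{equation}
We will show that, for all $S$ and all $a$ with $(a,j+1)\in\D_n$,
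\begin{equation}\label{step}
\psi_{S'}=\psi_S\circ B_{j+1}^{(a)},\qquad\text{where $S'=S+e_{j+1}^{(a)}$.}
\end{equation}
Repeated use of~\eqref{step} transfers column $j+1$ of $S$ to $H_L$
in~\eqref{psi}, which gives the claim for $j+1$.

It is enough to test~\eqref{step} on the column basis, so let $L\geq 0$ be
supported on the first column. For any array $N\geq -z$ the
recurrence~\eqref{rec} at the cell $(a,j)$ reads
\begin{equation}\label{recN}
X\bigl(N+2e_j^{(a)}\bigr)-X\bigl(N+e_j^{(a-1)}+e_j^{(a+1)}\bigr)
=q^{\pr{e^{(a)}}{N_j}+a}\,X\bigl(N+e_{j-1}^{(a)}+e_{j+1}^{(a)}\bigr).
\end{equation}

First let $j=1$ and take $N=L+S-z$. By~\eqref{psi} and the recurrence for $H$,
the left-hand side of~\eqref{recN} is
\begin{equation*}
q^{\pr{z_1}{S_2}+\pr{e^{(a)}}{L_1}+a}\,\psi_S\bigl(B_2^{(a)}H_L\bigr).
\end{equation*}
By~\eqref{psi}, the right-hand side is
$q^{\pr{e^{(a)}}{L_1-z_1}+a+\pr{z_1}{S_2+e^{(a)}}}\psi_{S'}(H_L)$. The two powers
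of $q$ agree, which proves~\eqref{step}.

Now let $j\geq 2$ and take $N=L+S-z_{\geq j}-e_{j-1}^{(a)}$. Since
$a+j+1\leq n$, the cell $(a,j-1)$ lies in $\D_{n-2}$, and hence $N\geq -z$. We
have $N_j=-z_j$, so by~\eqref{psi} the right-hand side of~\eqref{recN} is
\begin{equation}\label{rhs}
q^{a+\pr{z_j}{S_{j+1}}}\,\psi_{S'}(H_L).
\end{equation}
To compute the left-hand side, put $z'=z_{j-1}-e_{j-1}^{(a)}$ and write
$Z_{j-1}=Z'B_{j-1}^{(a)}$. For an array $w\geq 0$ supported on column $j$,
equations~\eqref{claim} and~\eqref{comm} give
\begin{equation*}
X(N+w)=q^{\pr{z_{j-1}}{w}}\phi_S(H_{L+z'+w})
=q^{\pr{e^{(a)}}{w}}\phi_S(Z'H_{L+w}).
\end{equation*}
For the two arrays $w$ in~\eqref{recN}, $\pr{e^{(a)}}{w}$ equals $2a$ and
$2a-1$. By lemma~\ref{lem_rev} the left-hand side of~\eqref{recN} is therefore
\begin{equation*}
q^a\phi_S\bigl(Z'B_{j-1}^{(a)}B_{j+1}^{(a)}H_L\bigr)
=q^{a+\pr{z_j}{S_{j+1}}}\,\psi_S\bigl(B_{j+1}^{(a)}H_L\bigr).
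\end{equation*}
Comparison with~\eqref{rhs} proves~\eqref{step}.
\end{proof}

\section{Fermionic representation of $k$-Schur coefficients}
\label{sec_fermi}

\subsection{Configuration sums on the triangle}

Call an array $M\geq 0$ \emph{terminal} if it vanishes on $\D_{n-2}$ and its
entries on the diagonal $a+i=n-1$ are $0$ or $1$. The entries with $a+i=n$ are
unrestricted. Call $M$ \emph{full} if, in addition, all entries with $a+i=n-1$
are $1$. As $M$ runs over the terminal arrays, $\la(M)$ runs over the partitions
with $\la_1\leq k$ in which the multiplicity of each $i$ is $0$ or $-1$ modulo
$n-i$. The full arrays give the unions of $\nu$ with $k$-rectangles.

\begin{definition}[Fermionic sum]\label{def_F}
For an arbitrary array $L$ and a terminal array $M$, set
\begin{equation}\label{F}
F(L,M)=\sum_{P,m}q^{E(P)}\prod_{(a,i)\in\D_{n-1}}
\qbin{P_i^{(a)}+m_i^{(a)}}{m_i^{(a)}},
\qquad
E(P)=\sum_{i\geq 1}\pr{P_i}{P_i-P_{i+1}+M_i}.
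\end{equation}
The sum is over arrays $P,m\geq 0$ supported on $\D_{n-1}$ such that
\begin{equation}\label{system}
L+\sum_{(a,i)\in\D_{n-1}}
\bigl(P_i^{(a)}\alpha_i^{(a)}+m_i^{(a)}\beta_i^{(a)}\bigr)=M .
\end{equation}
\end{definition}

On $\D_{n-2}$, equation~\eqref{system} is the usual relation between the string
numbers $m_i^{(a)}$ and the vacancy numbers $P_i^{(a)}$ of a rigged
configuration. The shape of the region and the boundary conditions are what
differ from refs.~\cite{KSS,SS}.

The linear form $e_i^{(a)}\mapsto ai(a+i)$ takes the positive values $2a$ on
$\alpha_i^{(a)}$ and $2i$ on $\beta_i^{(a)}$. Hence the sum~\eqref{F} is finite
and $F(M,M)=1$. The form $e_i^{(a)}\mapsto ai$ vanishes on both. Hence, for
$L\geq 0$, we have $F(L,M)=0$ unless $|\la(L)|=|\la(M)|$.

\begin{lemma}\label{lem_recF}
The function $X(L)=F(L,M)$ satisfies~\eqref{rec} for every $(a,i)\in\D_{n-1}$
and every array $L$ with $L_i^{(a)}>M_i^{(a)}$.
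\end{lemma}

\begin{proof}
We follow the argument of ref.~\cite{SW} for the unrestricted sum. Fix a
solution of~\eqref{system} and abbreviate $p=P_i^{(a)}$ and $r=m_i^{(a)}$. The
$(a,i)$ entry of~\eqref{system} shows that
$2(p+r)\geq L_i^{(a)}-M_i^{(a)}>0$. We may therefore apply
\begin{equation*}
\qbin{p+r}{r}=q^r\qbin{p-1+r}{r}+\qbin{p+r-1}{r-1}.
\end{equation*}
Since $E$ does not involve $m$, the second terms add up to
$F(L+\beta_i^{(a)},M)$.

For the first terms, pair the $i$th column of~\eqref{system} with $e^{(a)}$. As
$\pr{e^{(a)}}{\beta_i^{(b)}}=-\delta_{ab}$, this gives
\begin{equation*}
\pr{e^{(a)}}{L_i}-r=\pr{e^{(a)}}{2P_i-P_{i-1}-P_{i+1}+M_i}
=E(P)-E\bigl(P-e_i^{(a)}\bigr)+a ,
\end{equation*}
where $P_0=0$. So the first terms add up to
$q^{\pr{e^{(a)}}{L_i}-a}F(L+\alpha_i^{(a)},M)$.
\end{proof}

If $L\geq 2e_i^{(a)}-z$ and $M$ is terminal, then $L_i^{(a)}>M_i^{(a)}$.
Theorem~\ref{theo_complete} thus applies.

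\begin{corollary}\label{cor_phi}
For each terminal $M$ there is a linear functional $\phi_M$ on $\La^k$ such that
$F(L,M)=\phi_M(H_L)$ for all $L\geq 0$. It vanishes outside degree $|\la(M)|$.
\end{corollary}

\subsection{Identification with $k$-Schur coefficients}

\begin{theorem}[Fermionic formula]\label{theo_main}
For every array $L\geq 0$ and every full array $M$,
\begin{equation*}
K^{(k)}(L,\la(M))=F(L,M).
\end{equation*}
\end{theorem}

\begin{proof}
Let $u=e_i^{(n-i)}$ and $B=B_i^{(n-i)}$ belong to a $k$-rectangle. We first show
that on each homogeneous component of $\La^k$
\begin{equation}\label{phiB}
\phi_M\circ B=\begin{cases}0&\text{if $M_i^{(n-i)}=0$,}\\
q^d\,\phi_{M-u}&\text{otherwise,}\end{cases}
\end{equation}
for some integer $d$. Let $L\geq 0$ be supported on the first column. Then
$BH_L=H_{L+u}$, so that $\phi_M(BH_L)=F(L+u,M)$.

The arrays $\alpha_j^{(b)}$ and $\beta_j^{(b)}$ have non-negative entries outside
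$\D_{n-1}$. This settles the first case. In the second case $F(L+u,M)$ and
$F(L,M-u)$ are sums over the same pairs $(P,m)$, and their exponents differ by
$d=\sum_aaP_i^{(a)}$. The linear form $e_j^{(b)}\mapsto b\min\{i,j\}$ vanishes on
every $\beta_j^{(b)}$ and takes the value $-b\delta_{ij}$ on $\alpha_j^{(b)}$.
Applying it to~\eqref{system} yields
\begin{equation*}
d=|\la(L)|-\sum_r\min\{i,\la_r(M-u)\}.
\end{equation*}
This is independent of $(P,m)$ and depends on $L$ only through the degree of
$H_L$. Hence~\eqref{phiB} holds.

Now suppose that $\phi_M(\sk{\la})\neq 0$. Write $\la$ as the union of an
irreducible partition $\mu$ and of $k$-rectangles. By (S3) and~\eqref{phiB},
these rectangles can be removed from $M$ one at a time, leaving a full array
$M'$ with $\phi_{M'}(\sk{\mu})\neq 0$. Then
\begin{equation*}
|\nu|\geq|\mu|=|\la(M')|\geq|\nu| .
\end{equation*}
It follows that $\mu=\nu=\la(M')$, and so $\la=\la(M)$.

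Thus $\phi_M$ is a scalar multiple of the functional that extracts the
coefficient of $\sk{\la(M)}$. By triangularity that coefficient in $H_M$ is $1$.
Since also $\phi_M(H_M)=F(M,M)=1$, the scalar is $1$.
\end{proof}

\begin{example}
Let $k=2$ and $L=(2N+1)e_1^{(1)}$. There is one cell in $\D_2$, and the theorem
gives the $q$-analogue of~\eqref{binomial},
\begin{equation*}
H_L=\sum_{P+m=N}q^{P(N+1)}\qbin{P+m}{m}s^{(2)}_{(2^P1^{2m+1})} .
\end{equation*}
Let $k=3$, $L=4e_1^{(1)}$ and $\la(M)=(2,1,1)$. The only solution
of~\eqref{system} has $P_1^{(1)}=m_1^{(1)}=1$ and all other entries zero, so
$K^{(3)}(L,(2,1,1))=q^2(1+q)$. For $L=7e_1^{(1)}$ and $\la(M)=(3,2,1,1)$ the
non-zero entries are $P_1^{(1)}=3$ and $m_1^{(1)}=P_2^{(1)}=1$, and the
coefficient is $q^{11}(1+q+q^2+q^3)$.
\end{example}

\section{Rational curves in the flag variety}
\label{sec_GW}

In this section and the next we set $q=1$. Then
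$H_L=\prod s_{(i^a)}^{L_i^{(a)}}$, and $F(L,M)$ is a sum of products of
binomials that depends only on $M-L$. We write $R_a=s_{((n-a)^a)}$, with
$R_0=R_n=1$.

Let $Fl_n$ be the variety of flags $V_1\subset\dots\subset V_{n-1}$ in
$\mathbb{C}^n$. Denote its Schubert classes by $\sigma_w$, the class of a point
by $\sigma_{w_0}$, and the quantum parameters by $t_1,\dots,t_{n-1}$. For
$0\leq i<n-a$ let $\tau_i^{(a)}$ be the class of the flags for which $V_a$ lies
in a fixed subspace of dimension $a+i$. We use three known facts.
\begin{enumerate}
\item[(Q1)] There is a ring isomorphism
\begin{equation*}
QH^*(Fl_n)[t_1^{-1},\dots,t_{n-1}^{-1}]\;\longrightarrow\;
\ZZ[h_1,\dots,h_k][R_1^{-1},\dots,R_{n-1}^{-1}].
\end{equation*}
It sends each $\sigma_w$ to a $k$-Schur function divided by a monomial in the
$R_a$, and
\begin{equation*}
t_a\mapsto R_{a-1}R_{a+1}/R_a^2,\qquad \tau_i^{(a)}\mapsto s_{(i^a)}/R_a .
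\end{equation*}
This is Peterson's isomorphism~\cite{Ri,LS1,LS2}, with the partitions of
ref.~\cite{LS2} transposed.
\item[(Q2)] For $A\subseteq\{1,\dots,n-1\}$, the quantum product
$\prod_{a\in A}\tau_{n-1-a}^{(a)}$ is a Schubert class. For
$A=\{1,\dots,n-1\}$ it is $\sigma_{w_0}$. This follows from the quantization
theorem of ref.~\cite{FGP}, because $\prod_{a\in A}(x_1\cdots x_a)$ is both a
standard elementary monomial and a Schubert polynomial.
\item[(Q3)] The coefficient of $t^d\sigma_{w_0}$ in a quantum product
$f\sigma_w$ equals that of $t^d\sigma_{w_0w}$ in $f$. For classes whose
codimensions add up to $\binom n2+2|d|$, the coefficient of $t^d\sigma_{w_0}$ in
$\sigma_{w_1}\cdots\sigma_{w_r}$ counts the maps $\mathbb{P}^1\to Fl_n$ of degree
$d$ that send $r$ fixed general points to general translates of the Schubert
varieties~\cite{FP}.
\end{enumerate}

Let $\mathcal B$ be the set of products of an irreducibly indexed $k$-Schur
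function with a Laurent monomial in the $R_a$. By (S1) and (S3) it is a basis of
the localized ring, and the elements of $\mathcal B$ that lie in
$\ZZ[h_1,\dots,h_k]$ are the $k$-Schur functions. The isomorphism (Q1) maps the
basis $\{t^d\sigma_w\}$ into $\mathcal B$, and hence onto it. By (Q2), $H_M$
belongs to $\mathcal B$ when $M$ is terminal. Triangularity then gives
\begin{equation}\label{HM}
H_M=\sk{\la(M)}\quad\text{for terminal $M$},\qquad\text{and}\qquad
\sigma_{w_0}\mapsto\sk{\nu}/(R_1\cdots R_{n-1}).
\end{equation}

\begin{theorem}[Rational curves]\label{theo_GW}
Fix $N+r$ general points of $\mathbb{P}^1$, $N$ general flags, and general
subspaces $G_j\subset\mathbb{C}^n$ of dimensions $a_j+i_j<n$ for
$1\leq j\leq r$, where $a_j\geq 1$ and $i_j\geq 0$. Let
$d=(d_1,\dots,d_{n-1})$ satisfy
\begin{equation*}
N\binom n2+\sum_{j=1}^ra_j(n-a_j-i_j)=\binom n2+2|d| ,
\end{equation*}
and set $d_0=d_n=0$. Define
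\begin{equation*}
L=N\sum_{a=1}^{n-2}e_{n-1-a}^{(a)}+\sum_{j=1}^re_{i_j}^{(a_j)},\qquad
c_a=N-1+|\{j\mid a_j=a\}|+d_{a-1}-2d_a+d_{a+1}.
\end{equation*}
Consider the maps $\mathbb{P}^1\to Fl_n$ of degree $d$ that send the first $N$
points to the given flags and satisfy $V_{a_j}\subseteq G_j$ at the other $r$
points. There are none if some $c_a$ is negative. Otherwise their number is
\begin{equation*}
\sum_{P,m}\;\prod_{(a,i)\in\D_{n-1}}\binom{P_i^{(a)}+m_i^{(a)}}{m_i^{(a)}},
\end{equation*}
summed over the solutions of~\eqref{system}, where $M$ is the full array with
$M_{n-a}^{(a)}=c_a$.
\end{theorem}

\begin{proof}
By (Q3) we need the coefficient of $t^d\sigma_{w_0}$ in
$\sigma_{w_0}^N\prod_j\tau_{i_j}^{(a_j)}$. By (Q1) and (Q2) the image of this
product is $H_L/\prod_aR_a^{N+|\{j\mid a_j=a\}|}$. By~\eqref{HM} the image of
$t^d\sigma_{w_0}$ is $\sk{\nu}\prod_aR_a^{d_{a-1}-2d_a+d_{a+1}-1}$. The required
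number is therefore the coefficient of $\sk{\nu}\prod_aR_a^{c_a}$ in the
expansion of $H_L$ in the basis $\mathcal B$. Now apply
theorem~\ref{theo_main}.
\end{proof}

For $r=0$ these numbers are the Tevelev degrees of $Fl_n$ in genus
zero~\cite{BP}.

\begin{example}
Take $n=4$, $N=5$, $r=0$ and $d=(3,5,4)$, so that $(c_1,c_2,c_3)=(3,1,1)$.
Equation~\eqref{system} has one solution. Its pairs $(P_i^{(a)},m_i^{(a)})$ at the
cells $(a,i)=(1,1),(1,2),(2,1)$ are $(2,0),(3,0),(1,1)$. Hence there are
$\binom20\binom30\binom21=2$ such curves.
\end{example}

At $q=1$, duality extends theorem~\ref{theo_main} to all terminal arrays. For
terminal $M$ let $D$ be the array, supported on the diagonal $a+i=n-1$, for
which $M+D$ is full.

\begin{lemma}\label{lem_dual}
For $f\in\ZZ[h_1,\dots,h_k]$, the coefficient of $\sk{\la(M)}$ in $f$ equals that
of $\sk{\la(M+D)}$ in $fH_D$.
\end{lemma}

\begin{proof}
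By~\eqref{HM}, $H_D\in\mathcal B$, and $\sk{\la(M+D)}$ is the image of
$\sigma_{w_0}$ times a monomial in the $R_a$. Multiplication by such a monomial
permutes $\mathcal B$. By (Q3), the second coefficient is thus the coefficient in
$f$ of one fixed element of $\mathcal B$. Taking $f=H_M$ and using~\eqref{HM}
shows that this element is $\sk{\la(M)}$.
\end{proof}

\section{Factors of arbitrary shape}
\label{sec_shapes}

So far, multiplicity $-1$ has only been a device in a proof. We now give it a
meaning. Every Schur function is a sum of Laurent monomials in rectangles with
exponents at least $-1$, and we show that these monomials may be inserted
into~\eqref{F} term by term.

Introduce indeterminates $Q_i^{(a)}$ for $(a,i)\in\D_n$, and set $Q_i^{(a)}=1$
when $a\leq 0$ or $i=0$. Write $Q^L$ for the monomial with exponent array $L$. We
refer to $a$ as the row of $Q_i^{(a)}$ and identify $Q_j^{(1)}$ with $h_j$. Let
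$\pi_b$ be the substitution that replaces each $Q_i^{(a)}$ with $a\leq b$ by the
polynomial $s_{(i^a)}$ in $h_1,\dots,h_k$ and fixes the other variables. Put
$\pi=\pi_k$.

\subsection{Schur functions as Laurent polynomials in rectangles}

Let $\mu$ be a partition with $a$ parts and hook length at most $k$.

\begin{definition}[Patterns]
A pattern of shape $\mu$ is a sequence $T=(T_0,T_1,\dots)$ of sets of integers
with the following properties. The set $T_0$ is
$\{\mu_r+a-r\mid 1\leq r\leq a\}$. If $T_b=\{y_1<y_2<\cdots\}$, then $T_{b+1}$
consists of one element from each interval $[y_r,y_{r+1})$. The array
$\varepsilon(T)$ is given by
\begin{equation*}
\varepsilon_i^{(b)}(T)=\chi(i\in T_{b-1})-\chi(i\in T_b)-\chi(i-1\in T_b)
+\chi(i-1\in T_{b+1}).
\end{equation*}
We set $G_\mu=\sum_TQ^{\varepsilon(T)}$, and let $\Pi(\mu)$ be the set of cells at
which some $\varepsilon(T)$ is negative.
\end{definition}

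These are Gelfand--Tsetlin patterns. The elements of $T_b$ lie between $\mu_a$
and $\mu_1+a-1-b$, so $\varepsilon(T)$ is indeed supported on $\D_n$.

\begin{example}
For $\mu=(2,1)$ there are two patterns, and
\begin{equation*}
G_{(2,1)}=\bigl(Q_3^{(1)}Q_1^{(2)}+Q_1^{(1)}Q_2^{(2)}\bigr)\big/Q_2^{(1)} .
\end{equation*}
For a rectangle there is one pattern, and $G_{(i^a)}=Q_i^{(a)}$.
\end{example}

\begin{lemma}\label{lem_poles}
All entries of $\varepsilon(T)$ are at least $-1$. If $(b,i)\in\Pi(\mu)$, then
$\mu_a<i<\mu_1+a-b$. In particular $\Pi(\mu)\subseteq\D_{n-1}$.
\end{lemma}

\begin{proof}
If $i-1$ and $i$ both lie in $T_b$, interlacing forces $i\in T_{b-1}$ and
$i-1\in T_{b+1}$, and the entry is $0$. This gives the first assertion. If the
entry is $-1$, then $i\notin T_{b-1}$, while $i$ or $i-1$ lies in an interval
$[y_r,y_{r+1})$ between elements of $T_{b-1}$. Hence $y_r<i<y_{r+1}$.
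\end{proof}

The next lemma rests on the expansion of a minor in terms of solid minors, which
is standard in the theory of total positivity~\cite{BFZ}.

\begin{lemma}\label{lem_reg}
We have $\pi(G_\mu)=s_\mu$. For each $b$ there is a monomial $U$ in the variables
of the rows $\geq b$ such that $\pi_b(UG_\mu)$ is a polynomial.
\end{lemma}

\begin{proof}
Let $g$ be a lower unitriangular matrix with rows numbered $0,\dots,k$ and
columns $1,\dots,n$. Let $D_i^{(c)}$ be its minor on the rows $i,\dots,i+c-1$ and
the first $c$ columns, with $D_i^{(c)}=1$ for $c\leq 0$. Assume these minors are
non-zero. We claim that the minor of $g$ on the rows $T_0$ and the first $a$
columns is $G_\mu$, evaluated at $Q_i^{(c)}=D_i^{(c)}$.

For $j>c$ let $f_c(i,j)$ be the minor on the rows $i,\dots,i+c$ and the columns
$1,\dots,c,j$, divided by $D_i^{(c+1)}$. Then $f_c(i,c+1)=1$, and the
Desnanot--Jacobi identity gives
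\begin{equation*}
f_c(i+1,j)-f_c(i,j)=w_{c+1}(i)f_{c+1}(i,j),\qquad
w_c(i)=\frac{D_i^{(c+1)}D_{i+1}^{(c-1)}}{D_i^{(c)}D_{i+1}^{(c)}} ,
\end{equation*}
for $j>c+1$. Subtracting from each row the preceding one, we find
\begin{equation*}
\det\bigl(f_c(i,j)\bigr)_{i\in T_c,\;c<j\leq a}
=\sum_{T_{c+1}}\;\prod_{i\in T_{c+1}}w_{c+1}(i)\;
\det\bigl(f_{c+1}(i,j)\bigr)_{i\in T_{c+1},\;c+1<j\leq a}.
\end{equation*}
The entries of $g$ are $w_0(i)f_0(i,j)$. The minor in question is therefore
$\sum_T\prod_c\prod_{i\in T_c}w_c(i)$, which proves the claim.

Taking $g_{ij}=h_{i-j+1}$ and using the Jacobi--Trudi identity gives
$\pi(G_\mu)=s_\mu$. For the second assertion, keep these entries in the first $b$
columns only. For $c>b$, the minor $D_i^{(c)}$ is linear in its lower right entry
with coefficient $D_i^{(c-1)}$. We can thus choose the remaining entries, column
by column and from top to bottom, so that $D_i^{(c)}=Q_i^{(c)}$ for $c>b$. Only the
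$D_i^{(c)}$ with $c\geq b$ occur in denominators. Now $\pi_b(G_\mu)$ is a minor of
this matrix.
\end{proof}

\subsection{Removing simple poles}

Let $J$ be the ideal of $\QQ[Q]$ generated by the polynomials
\begin{equation*}
\rho_i^{(a)}=Q_i^{(a-1)}Q_i^{(a+1)}+Q_{i-1}^{(a)}Q_{i+1}^{(a)}
-\bigl(Q_i^{(a)}\bigr)^2,\qquad (a,i)\in\D_{n-1}.
\end{equation*}
They are annihilated by $\pi$, by~\eqref{Qsys} at $q=1$. Let $W_b$ be the product
of the $Q_i^{(a)}$ with $(a,i)\in\D_{n-2}$ and $a\leq b$. Thus $W_b=1$ for
$b\leq 0$, and $W_b=Q^z$ for $b\geq k-2$. All congruences below are modulo $J$.

\begin{lemma}\label{lem_link}
For every polynomial $f$ and $1\leq b\leq k$ we have
$W_{b-2}f\equiv W_{b-2}\,\pi_b(f)$. Moreover $W_b\equiv\pi(W_b)$.
\end{lemma}

\begin{proof}
The first assertion is trivial for $b=1$. To pass from $b$ to $b+1$ it suffices
to treat the case of a variable $f=Q_i^{(b+1)}$. The polynomials $\rho_i^{(b)}$
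and $Q_i^{(b-1)}(f-\pi(f))$ have the same image under $\pi_b$. By induction
$W_{b-2}Q_i^{(b-1)}(f-\pi(f))\equiv 0$. Since $b+1+i\leq n$, the monomial
$W_{b-2}Q_i^{(b-1)}$ divides $W_{b-1}$, which completes the step. The second
assertion follows by induction, on applying the first to $f=W_b/W_{b-1}$.
\end{proof}

\begin{lemma}\label{lem_coprime}
Schur functions of distinct rectangles are coprime in $\QQ[h_1,h_2,\dots]$.
\end{lemma}

\begin{proof}
Give $h_j$ the weight $j^2$. In the Jacobi--Trudi expansion of $s_{(i^a)}$ the
unique term of least weight is $h_i^a$. The part of least weight of a
non-constant divisor is therefore a multiple of a positive power of $h_i$. This
settles rectangles of different widths. Those of different heights follow by
applying the involution $s_\la\mapsto s_{\la^\top}$.
\end{proof}

\begin{lemma}\label{lem_remove}
Let $G=Q^LG_{\mu^1}\cdots G_{\mu^r}$ with $L\geq 0$, and suppose that $Q^zG$ is a
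polynomial. Then $Q^zG\equiv Q^z\pi(G)$.
\end{lemma}

\begin{proof}
Put $N=Q^zG$ and let $1\leq b<k$. By lemma~\ref{lem_reg} there is a monomial $U$
in the rows $\geq b$ such that $\pi_b(UG)$ is a polynomial. Hence $\pi(W_{b-1})$
divides $\pi_b(U)\pi_b(N)$. By lemma~\ref{lem_coprime} it is coprime to
$\pi_b(U)$. So $\pi_b(N)=\pi(W_{b-1})f$ for some polynomial $f$.
Lemma~\ref{lem_link} now gives
\begin{equation*}
\pi_b(N)\equiv W_{b-1}f\equiv W_{b-1}\,\pi_{b+1}(f)
\equiv\pi(W_{b-1})\,\pi_{b+1}(f)=\pi_{b+1}(N).
\end{equation*}
Since $\pi_1(N)=N$, we conclude that
$N\equiv\pi(N)=\pi(Q^z)\pi(G)\equiv Q^z\pi(G)$.
\end{proof}

\subsection{The formula for arbitrary shapes}

\begin{theorem}\label{theo_shapes}
Let $q=1$, let $M$ be terminal, let $L\geq 0$, and let $\mu^1,\dots,\mu^r$ have
hook length at most $k$. Suppose that each $(a,i)\in\D_{n-1}$ lies in at most
$L_i^{(a)}+1-M_i^{(a)}$ of the sets $\Pi(\mu^j)$. Then the coefficient of
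$\sk{\la(M)}$ in $H_L\,s_{\mu^1}\cdots s_{\mu^r}$ is
\begin{equation*}
\sum_{T^1,\dots,T^r}F\bigl(L+\varepsilon(T^1)+\dots+\varepsilon(T^r),M\bigr),
\end{equation*}
where $T^j$ runs over the patterns of shape $\mu^j$.
\end{theorem}

\begin{proof}
Replacing $(L,M)$ by $(L+D,M+D)$ changes neither the hypothesis nor the sum. By
lemma~\ref{lem_dual} it does not change the coefficient either. We may therefore
assume that $M$ is full.

Let $\Phi$ be the linear functional on Laurent polynomials with
$\Phi(Q^N)=F(N,M)$. By lemma~\ref{lem_recF} it vanishes on $Q^{-z}J$. By
theorem~\ref{theo_main}, its value on a polynomial $f$ is the coefficient of
$\sk{\la(M)}$ in $\pi(f)$. The sum in the theorem is $\Phi(G)$, where
$G=Q^LG_{\mu^1}\cdots G_{\mu^r}$. The hypothesis and lemma~\ref{lem_poles} show
that $Q^zG$ is a polynomial. Hence $\Phi(G)=\Phi(\pi(G))$ by
lemma~\ref{lem_remove}, and $\pi(G)=H_L\,s_{\mu^1}\cdots s_{\mu^r}$ by
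lemma~\ref{lem_reg}.
\end{proof}

For ordinary tensor product multiplicities the hypothesis can always be met,
because adding full columns to a partition moves its poles.

\begin{corollary}\label{cor_LR}
Let $\la$ be a non-zero partition with at most $a$ parts, let
$\mu^1,\dots,\mu^r$ be contained in $(\la_1^a)$, and let $\mu^0$ be the complement
of $\la$ in $(\la_1^a)$. For $0\leq j\leq r$ put $c_j=1+j(\la_1+a)$, and set
$b=\la_1+c_0+\dots+c_r$ and $n=a+b$. Then the multiplicity of $s_\la$ in
$s_{\mu^1}\cdots s_{\mu^r}$ is
\begin{equation*}
\sum_{T^0,\dots,T^r}
F\bigl(\varepsilon(T^0)+\dots+\varepsilon(T^r),\,e_b^{(a)}\bigr)\Big|_{q=1},
\end{equation*}
where $T^j$ runs over the patterns of shape $\mu^j+(c_j^a)$.
\end{corollary}

The multiplicity vanishes unless every $\mu^j$ is contained in $\la$, so no
generality is lost.

\begin{proof}
Let $\tilde\mu^j=\mu^j+(c_j^a)$. As characters of $GL_a$, $s_{\mu^0}$ is dual to
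$s_\la$ up to the factor $\det^{\la_1}$, and
$s_{\tilde\mu^j}=\det^{c_j}s_{\mu^j}$. The multiplicity therefore equals that of
$s_{(b^a)}$ in $\prod_{j=0}^rs_{\tilde\mu^j}$. All these partitions have hook
length at most $k$. By (S4) the multiplicity is the coefficient of $\sk{(b^a)}$.
By lemma~\ref{lem_poles}, the cells of $\Pi(\tilde\mu^j)$ lie in the columns
strictly between $c_j$ and $c_j+\la_1+a$. These sets are disjoint, so
theorem~\ref{theo_shapes} applies with $L=0$ and $M=e_b^{(a)}$.
\end{proof}

\section{Discussion}
\label{sec_dis}

Corollary~\ref{cor_phi} produces a functional $\phi_M$ for every terminal array,
but the degree argument in theorem~\ref{theo_main} identifies it only when $M$
is full. We expect this restriction to be unnecessary.

\begin{conjecture}
For every $L\geq 0$ and every terminal $M$, $K^{(k)}(L,\la(M))=F(L,M)$.
\end{conjecture}

Theorem~\ref{theo_shapes} with $r=0$ proves this at $q=1$. As a graded example,
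$k=3$, $L=4e_1^{(1)}$ and $\la(M)=(2,2)$ give $F(L,M)=q^2+q^4$, which is the
correct coefficient.

For a general partition $\la$ one would like to insert the dual Schubert class
into the sum, as was done for Schur functions in section~\ref{sec_shapes}. This
requires an expression for that class as a positive Laurent polynomial in
rectangles with only simple poles. We do not know whether one always exists.

Positive rules for the classical Schubert structure constants of $Fl_n$ have
recently been announced; see for example ref.~\cite{Lam}. To our knowledge the
corresponding problem for three arbitrary classes in positive degree, or
equivalently for the product of two $k$-Schur functions, remains open.
Theorem~\ref{theo_GW} covers all degrees and any number of insertions, but only
for the classes $\sigma_{w_0}$ and $\tau_i^{(a)}$. One obstacle to going further
by the present method is that the poles of several classes may coincide, while
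lemma~\ref{lem_recF} gives no control at multiplicity $-2$.

\end{document}
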